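\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The submodular Kneser--Poulsen inequality]{The submodular Kneser--Poulsen inequality fails in dimension four and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given finitely many balls in $\bbE^d$ and a function $\varphi$ on sets of balls, integrate over $\bbE^d$ the value of $\varphi$ on the set of balls that cover a point. The volume of the union is one such integral. The integral is nondecreasing along all continuous expansions of the centers exactly when $\varphi$ is submodular, and in the plane it is then nondecreasing under arbitrary expansions. We prove that the last statement is false in every dimension $d\ge 4$. The function $\varphi$ can be the rank function of a matroid, and for $d\ge5$ the balls can be congruent. Thus submodularity, which suffices for the theorems of Csik\'os, Bezdek--Connelly and Gorbovickis, does not suffice to prove the Kneser--Poulsen conjecture in these dimensions.
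\end{abstract}

\maketitle

\section{Notation}
We write $\bbE^d$ for Euclidean $d$-space, $B_d(p,r)$ for its closed ball with center $p$ and radius $r$, and $\Vol_d$ for its volume. For $n\ge d$ we regard $\bbE^d$ as a coordinate subspace of $\bbE^n$. A configuration $\bfq=(\bfq_1,\dots,\bfq_N)$ is an \emph{expansion} of $\bfp=(\bfp_1,\dots,\bfp_N)$ if $|\bfp_i-\bfp_j|\le|\bfq_i-\bfq_j|$ for all $i,j$. A smooth motion $\bfp(t)$ is \emph{monotone} if every distance $d_{ij}(t)=|\bfp_i(t)-\bfp_j(t)|$ is nondecreasing.

A \emph{set function} is a real function $\varphi$ on the subsets of $\{1,\dots,N\}$ with $\varphi(\emptyset)=0$. For distinct $i,j\notin S$ put
\[
\varphi_{ij}(S)=\varphi(S\cup\{i\})+\varphi(S\cup\{j\})-\varphi(S)-\varphi(S\cup\{i,j\}).
\]
The function $\varphi$ is \emph{submodular} if all these numbers are nonnegative. For positive radii $\bfr=(r_1,\dots,r_N)$ we define
\[
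V^\varphi_d(\bfp,\bfr)=\int_{\bbE^d}\varphi\bigl(\{i\mid x\in B_d(\bfp_i,r_i)\}\bigr)\,dx .
\]

\section{Introduction}
Poulsen~\cite{Poulsen} and Kneser~\cite{Kneser} proposed the following conjecture for congruent balls.

\begin{conj}\label{KP}
Let $\bfq$ be an expansion of $\bfp$ in $\bbE^d$. Then for all radii
\[
\Vol_d\Bigl[\bigcup_{i=1}^N B_d(\bfp_i,r_i)\Bigr]\le\Vol_d\Bigl[\bigcup_{i=1}^N B_d(\bfq_i,r_i)\Bigr].
\]
\end{conj}

Csik\'os~\cite{Csikos98} proved it for configurations joined by a monotone motion in $\bbE^d$. Bezdek and Connelly~\cite{BC} showed that a monotone motion in $\bbE^{d+2}$ is enough, which settles the cases $d=2$ and $N\le d+3$. Gorbovickis~\cite{Gorb} used motions in arbitrarily many extra dimensions to treat configurations with few intersections. The bound on the number of balls was recently raised to $d+4$ by Wu and Peng~\cite{WP}, and to $d+5$ by Arman, Bondarenko, Prymak and Radchenko~\cite{ABPR}. For $d\ge3$ the conjecture is open.

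These results belong to one program. Every expansion is realized by the monotone motion
\begin{equation}\label{leap}
\bfp_i(t)=\Bigl(\frac{\bfp_i+\bfq_i}{2}+\cos(\pi t)\,\frac{\bfp_i-\bfq_i}{2},\ \sin(\pi t)\,\frac{\bfp_i-\bfq_i}{2}\Bigr),\qquad 0\le t\le1,
\end{equation}
in $\bbE^{2d}$ (see~\cite{Alexander,BC}). One proves an inequality along such a motion and tries to carry it back to $\bbE^d$. The general form of this inequality is
\begin{equation}\label{main}
V^\varphi_d(\bfp,\bfr)\le V^\varphi_d(\bfq,\bfr).
\end{equation}
Conjecture~\ref{KP} is the case $\varphi(S)=\min(|S|,1)$. The companion conjecture for intersections is the case where $\varphi$ is $-1$ on the full set and $0$ elsewhere. Both functions are submodular, and the arguments of~\cite{Csikos98,BC,Gorb} need nothing more:

\begin{proposition}\label{positive}
Let $d\ge2$.

(i) A set function $\varphi$ is submodular if and only if $V_d^\varphi$ is nondecreasing along every monotone motion in $\bbE^d$, for all radii.

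(ii) Let $\varphi$ be submodular and let $\bfq$ be an expansion of $\bfp$ in $\bbE^d$. Then~\eqref{main} holds if there is a monotone motion from $\bfp$ to $\bfq$ in $\bbE^{d+2}$, and so it always holds for $d=2$. It also holds if every intersection of two of the balls $B_d(\bfp_i,r_i)$ meets at most $d+1$ of the other balls.
\end{proposition}

One is thus led to ask whether every inequality~\eqref{main} that holds along monotone motions holds for all expansions, as it does in the plane. Our main result answers this in all dimensions $d\ge4$.

\begin{theorem}\label{MainTh}
For every $d\ge4$ there are a configuration $\bfp$ in $\bbE^d$, an expansion $\bfq$ of $\bfp$ in $\bbE^d$, radii $\bfr$, and a nondecreasing, integer-valued, submodular set function $\varphi$ such that
\[
V^\varphi_d(\bfq,\bfr)<V^\varphi_d(\bfp,\bfr).
\]
There is a monotone motion from $\bfp$ to $\bfq$ in $\bbE^{d+4}$. If $d\ge5$, all radii can be taken equal.
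\end{theorem}

Conjecture~\ref{KP} concerns the rank function of a matroid of rank one. It cannot be extended to all matroids:

\begin{corollary}\label{MainCol}
In Euclidean, spherical and hyperbolic space of any dimension $d\ge4$ there is a finite family of balls, with repetitions allowed, and a matroid on this family, such that the integral of the rank of the set of balls covering a point strictly decreases under some expansion of the centers. For $d\ge5$ the balls can be congruent.
\end{corollary}

We neither prove nor disprove Conjecture~\ref{KP}, or its extension to flowers~\cite{Csikos01}, and we leave open whether~\eqref{main} holds for all submodular $\varphi$ when $d=3$. What Theorem~\ref{MainTh} shows is that a proof of the conjecture for $d\ge4$ must use a property of unions that general submodular functions lack. One such property is the convexity of the walls between Voronoi regions.

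The closest earlier negative result known to us is due to Belk and Connelly~\cite{Belk} and to Cheng, Tan and Zheng~\cite{CTZ}: some expansions in $\bbE^d$ admit no monotone motion in fewer than $2d$ dimensions. This shows that the hypothesis of~\cite{BC} can fail, but it does not produce a volume inequality that fails. There is also the example of Habicht and Kneser, described in~\cite{BC}, which concerns the perimeter of a union of disks instead of its area.

The idea of the proof is the following. Move two balls in $\bbE^4$ slightly apart, and let further points keep their distances to both centers. Integrate a function of the distances to these points over the intersection of the two balls. For a single point, Csik\'os's formula expresses the decrease of the integral through a positive measure. In a limit, the measures for all points are marginals of one linear functional $L$ on polynomials in seven variables, and $L$ is negative on the square of an explicit quartic. We write this square as a sum of functions of single distances. We then make the sum positive for all values of its arguments by adding stress energies, in the sense of Connelly~\cite{Connelly}, of a framework that plays the role of the one in~\cite{Belk}.

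\section{Weighted walls}
In this section we rewrite Csik\'os's formula for set functions and prove Proposition~\ref{positive}. The arguments are those of~\cite{Csikos98,BC,Gorb} with a weight inserted.

For balls in $\bbE^n$, $n\ge2$, put $f_i(x)=|x-\bfp_i|^2-r_i^2$. If $\bfp_i\ne\bfp_j$, the set
\[
D_{ij}=\{x\mid f_i(x)=f_j(x)\le0\}
\]
is a ball, possibly empty, in the radical hyperplane $\{f_i=f_j\}$. We call a family of balls \emph{generic} if no two balls coincide and no three of the functions $f_i$ agree on a hyperplane.

\begin{theorem}[Csik\'os~\cite{Csikos98}]\label{Csikos}
Along a smooth motion of pairwise distinct centers, at every time at which the family is generic,
\[
\frac{d}{dt}\Vol_n\Bigl[\bigcup_i B_n(\bfp_i(t),r_i)\Bigr]=\sum_{i<j}d_{ij}'\,\Vol_{n-1}\{x\in D_{ij}\mid f_k(x)\ge f_i(x)\text{ for all }k\}.
\]
\end{theorem}

\begin{lemma}\label{weighted}
Consider a smooth motion in which any two centers are either always equal or always distinct. At every time at which the family is generic, every set function $\varphi$ satisfies
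\begin{equation}\label{wallformula}
\frac{d}{dt}V_n^\varphi(\bfp(t),\bfr)=\sum_{i<j,\ \bfp_i\neq\bfp_j}d_{ij}'\int_{D_{ij}}\varphi_{ij}\bigl(\{k\mid f_k(x)<f_i(x)\}\bigr)\,dx .
\end{equation}
\end{lemma}
\begin{proof}
Both sides are linear in $\varphi$. The functions $\varphi(S)=\min(|S\cap J|,1)$ with $J\ne\emptyset$ form a basis of the space of set functions. For such a function, $\varphi_{ij}(S)$ equals $1$ if $i,j\in J$ and $S\cap J=\emptyset$, and equals $0$ otherwise. Discarding from $J$ all but the largest ball of each concentric group changes neither side of~\eqref{wallformula}. What remains is Theorem~\ref{Csikos} for the balls in $J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{positive}]
Apart from finitely many times, a monotone motion splits into finitely many open time intervals to which Lemma~\ref{weighted} applies. For almost every $\bfr$ the family is generic at almost every time, and $V_n^\varphi$ is Lipschitz in $t$, so~\eqref{wallformula} can be integrated. Since $V_n^\varphi$ is continuous in $\bfr$ and the hypotheses are stable under small changes of $\bfr$, it is enough to consider such radii.

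(i) If $\varphi$ is submodular, then~\eqref{wallformula} is nonnegative along monotone motions. For the converse, fix $i,j$ and $S$, and a unit vector $e$. For $0\le t\le 1$ put $\bfp_i=0$, $\bfp_j=(1+t/2)e$ and $r_i=r_j=1$. For the other indices put $\bfp_k=(10+k+t/2)e$, with $r_k$ close to $20+k$ if $k\in S$ and close to $1$ otherwise. This motion is monotone. Only the distances from $\bfp_i$ change, and $D_{ik}$ is empty for $k\ne j$. The affine function $f_k-f_i$ is negative on the relative boundary of $D_{ij}$, hence on $D_{ij}$, if $k\in S$. It is positive there for the remaining $k\ne i,j$. So~\eqref{wallformula} is a positive multiple of $\varphi_{ij}(S)$.

(ii) We use a monotone motion in $\bbE^{d+2m}$. In the first case it is the given one, with $m=1$. In the second case it is~\eqref{leap}, with $2m\ge d$. Let $\bfr(s)$ consist of the radii $\sqrt{r_i^2+s}$, a ball being empty when $r_i^2+s<0$. Put
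\[
G_n(s)=V_n^\varphi(\bfq,\bfr(s))-V_n^\varphi(\bfp,\bfr(s)).
\]
Then $G_{d+2m}(s)=\int_{\bbE^{2m}}G_d(s-|y|^2)\,dy$, and therefore $G_{d+2m}^{(m)}=\pi^mG_d$.

Fix $t,i,j$. The radical hyperplanes do not depend on $s$. We claim that for $0\le s\le s_0$, with $s_0>0$ independent of $t$, the integrand in~\eqref{wallformula} is a function $\omega\ge0$ of the orthogonal projection of $x$ to a $(d+1)$-dimensional subspace of the radical hyperplane, and that $\omega$ does not depend on $s$. In the first case the hyperplane itself has dimension $d+1$. In the second case choose $s_0$ so that the hypothesis holds for $\bfr(s_0)$. By Kirszbraun's theorem~\cite{Kirszbraun}, balls without a common point have none after an expansion. So, with the exception of at most $d+1$ indices $k\ne i,j$, the $k$th ball misses $D_{ij}$ for $s\le s_0$, and then $f_k>f_i$ on $D_{ij}$. This proves the claim.

Let $\rho+s$ be the squared radius of $D_{ij}$. Integrating out the other $2(m-1)$ coordinates turns the integral in~\eqref{wallformula} into
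\[
\frac{\pi^{m-1}}{(m-1)!}\int_{\bbE^{d+1}}\omega(y)\,(\rho+s-|y|^2)_+^{m-1}\,dy,
\]
where $u_+^0$ is the indicator of $u>0$. The $m$th forward differences of $u_+^{m-1}$ are nonnegative. Hence so are those of $G_{d+2m}$ on $[0,s_0]$, and $G_d(0)\ge0$.
\end{proof}

\section{A linear functional that is negative on a square}
Write points of $\bbE^7$ as $(\alpha,\beta,\zeta)\in\bbE^3\times\bbE^3\times\bbR$, and let $\gamma$ be the standard Gaussian probability measure on $\bbE^7$. For a polynomial $P$ on $\bbE^7$ put
\[
M(P)=\int_0^1\int_{\bbE^7}P\bigl(\sqrt{1-t}\,\alpha,\ \sqrt t\,\beta,\ \sqrt{t(1-t)}\,\zeta\bigr)\,d\gamma\,dt .
\]
Define a linear functional $L$ on polynomials as follows. We set $L(1)=1$. If $P$ is homogeneous of odd degree, then $L(P)=0$. If $P$ is homogeneous of degree $2m\ge2$, then
\[
L(P)=\frac{M(P)}{5\cdot7\cdots(2m+3)} .
\]
For $a,b\in\bbE^3$ we use the notation
\[
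\ell_{a,b}=\langle a,\alpha\rangle+\langle b,\beta\rangle+\zeta,\qquad
\rho_{a,b}(t)=\sqrt{(1-t)|a|^2+t|b|^2+t(1-t)} .
\]
On polynomials in a single form $\ell_{a,b}$, the functional $L$ is given by a probability measure.

\begin{lemma}\label{marginal}
For every polynomial $\psi$ in one variable,
\[
\frac{4\pi}{3}\,L(\psi\circ\ell_{a,b})=\int_0^1\int_{B_3(0,1)}\psi\bigl(\rho_{a,b}(t)\,w_1\bigr)\,dw\,dt .
\]
\end{lemma}
\begin{proof}
Both sides vanish for odd powers. For even powers we have $M(\ell_{a,b}^{2m})=(2m-1)!!\int_0^1\rho_{a,b}^{2m}\,dt$, and
\[
\frac{(2m-1)!!}{5\cdot7\cdots(2m+3)}=\frac{3}{(2m+1)(2m+3)}=\frac34\int_{-1}^1u^{2m}(1-u^2)\,du .
\]
The last expression is the mean of $w_1^{2m}$ over $B_3(0,1)$.
\end{proof}

These measures are not the marginals of one positive measure. Put
\[
U=|\alpha|^2+|\beta|^2+2\zeta^2,\qquad T=|\alpha|^2-|\beta|^2,\qquad H=1-2U+T^2 .
\]
Up to sign, $H$ is Heron's polynomial for the side lengths $1$, $\sqrt{|\alpha|^2+\zeta^2}$ and $\sqrt{|\beta|^2+\zeta^2}$. We were led to it by H\"ormander's kernel for Asgeirsson's mean value theorem~\cite{Hormander}.

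\begin{lemma}\label{negative}
$L(H^2)=-8/525$.
\end{lemma}
\begin{proof}
Gaussian moments and the beta integral give
\[
M_{ijk}:=M\bigl(|\alpha|^{2i}|\beta|^{2j}\zeta^{2k}\bigr)=(2i+1)!!\,(2j+1)!!\,(2k-1)!!\,\frac{(i+k)!\,(j+k)!}{(i+j+2k+1)!},
\]
where $(-1)!!=1$. Using $M_{ijk}=M_{jik}$ we find
\begin{align*}
M(U)&=2M_{100}+2M_{001}=3+\tfrac13=\tfrac{10}{3},\\
M(U^2)&=2M_{200}+2M_{110}+8M_{101}+4M_{002}=10+3+2+\tfrac25=\tfrac{77}{5},\\
M(T^2)&=2M_{200}-2M_{110}=10-3=7,\\
M(UT^2)&=2M_{300}-2M_{210}+4M_{201}-4M_{111}=\tfrac{105}{2}-\tfrac{15}{2}+3-\tfrac65=\tfrac{234}{5},\\
M(T^4)&=2M_{400}-8M_{310}+6M_{220}=378-126+45=297 .
\end{align*}
To obtain the values of $L$, divide these numbers by $5$, $35$, $35$, $315$ and $3465$ respectively. Since $H^2=1-4U+4U^2+2T^2-4UT^2+T^4$, we get
\[
L(H^2)=1-\frac83+\frac{44}{25}+\frac25-\frac{104}{175}+\frac{3}{35}=-\frac{8}{525}.\qedhere
\]
\end{proof}

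\begin{remark}
The analogue for $d=3$ has $\alpha,\beta\in\bbE^2$ and denominators $4\cdot6\cdots(2m+2)$. The same computation then gives $L(H^2)=0$, so this example stops exactly at dimension three.
\end{remark}

\section{A framework in $\bbE^3$}
We now turn $H^2$ into a positive polynomial in many variables. The variables are attached to the points of an expansion, and two of them are multiplied only if the distance between their points does not change.

\begin{lemma}\label{framework}
There are a finite connected graph with vertex set $I$ and edge set $\Gamma$, points $a_k,b_k\in\bbE^3$ for $k\in I$, and a polynomial on $\bbR^I$ of the form
\begin{equation}\label{admissible}
\Psi(X)=\sum_{k\in I}\psi_k(X_k)+\sum_{kl\in\Gamma}\omega_{kl}X_kX_l,\qquad \omega_{kl}\in\bbR,
\end{equation}
with the following properties.

(i) $|a_k-a_l|\le|b_k-b_l|$ for all $k,l$, with equality for $kl\in\Gamma$.

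(ii) $\Psi>0$ on all of $\bbR^I$.

(iii) $L(\Psi\circ\ell)<0$, where $\ell=(\ell_{a_k,b_k})_{k\in I}\colon\bbE^7\to\bbR^I$.
\end{lemma}
\begin{proof}
\emph{Step 1: two rigid bodies joined by bars.}
Write points of $\bbE^3$ as $x=(x^1,x')\in\bbR\times\bbE^2$, and consider the screw motion $\sigma(x^1,x')=(x^1+1,-x')$. Put
\[
E(x,y)=|x-\sigma y|^2-|x-y|^2=2(y^1-x^1)+1+4\langle x',y'\rangle .
\]
Suppose that the points $x_j,y_j$, $0\le j\le n$, satisfy
\begin{equation}\label{bars}
E(x_j,y_j)=0,\qquad E(x_i,y_j)>0\quad\text{for }i\ne j,
\end{equation}
and let $0<\theta_j<1$. The set $I$ consists of the pairs $(j,\theta)$ with $\theta\in\{0,\theta_j,1\}$, and
\[
a_{(j,\theta)}=(1-\theta)x_j+\theta y_j,\qquad b_{(j,\theta)}=(1-\theta)x_j+\theta\,\sigma y_j .
\]
Two distinct vertices form an edge if they have the same $j$, or both have $\theta=0$, or both have $\theta=1$. This graph is connected.

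If $\sum\mu_i=0$, then $|\sum\mu_iz_i|^2=-\sum_{i<j}\mu_i\mu_j|z_i-z_j|^2$ for any points $z_i$. For $k=(i,\theta)$ and $l=(j,\theta')$ this identity gives
\[
|b_k-b_l|^2-|a_k-a_l|^2=(1-\theta)\theta'E(x_i,y_j)+\theta(1-\theta')E(x_j,y_i),
\]
which proves (i).

\emph{Step 2: the choice of the bars.}
The polynomials of degree at most $8$ on $\bbE^6$ form a space of dimension $\binom{14}{6}=3003$. Take $n=3007$ and start with
\begin{equation}\label{parabola}
x_j=(-j^2,j,0),\qquad y_j=(j^2-\tfrac12,-j,0),\qquad\theta_j=\tfrac12 .
\end{equation}
Then $E(x_i,y_j)=2(i-j)^2$, so~\eqref{bars} holds. We keep~\eqref{parabola} for $j\le4$ and perturb the other $3003$ triples.

The map
\[
(x,y,\theta)\mapsto(a,b)=\bigl((1-\theta)x+\theta y,\ (1-\theta)x+\theta\,\sigma y\bigr)
\]
is a homeomorphism from the set $\{E(x,y)=0,\ 0<\theta<1\}$ onto the open slab $\{0<b^1-a^1<1\}$ in $\bbE^6$. Indeed, its inverse is given by
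\begin{gather*}
\theta=b^1-a^1,\qquad x'=\frac{a'+b'}{2(1-\theta)},\qquad y'=\frac{a'-b'}{2\theta},\\
y^1-x^1=-\tfrac12-2\langle x',y'\rangle,\qquad x^1=a^1-\theta(y^1-x^1).
\end{gather*}
So the points $(a_k,b_k)$ with $k=(j,\theta_j)$, $j\ge5$, can be moved independently in small open subsets of $\bbE^6$ without violating~\eqref{bars}. Choose them one at a time, so that each lowers the dimension of the space of polynomials of degree at most $8$ that vanish at the points chosen so far. At the end, no nonzero polynomial of degree at most $8$ vanishes at all the points $(a_k,b_k)$.

It follows that for each $m\le8$ the powers $\ell_{a_k,b_k}^m$ span the homogeneous polynomials of degree $m$ on $\bbE^7$. To see this, let $\Lambda$ be a linear functional that annihilates them. The polynomial $(a,b)\mapsto\Lambda(\ell_{a,b}^m)$ has degree at most $m$ and vanishes at all $(a_k,b_k)$, so it is zero. Its coefficients are positive multiples of the values of $\Lambda$ on the monomials of degree $m$, so $\Lambda=0$.

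Hence there are polynomials $h_k$ in one variable, of degree at most $8$, with $H^2=\sum_k h_k\circ\ell_{a_k,b_k}$. Put
\[
\Psi_0(X)=\sum_{k\in I}h_k(X_k)+\kappa\Bigl(1+\sum_{k\in I}X_k^{10}\Bigr).
\]
By Lemma~\ref{negative} we can fix $\kappa>0$ so small that $L(\Psi_0\circ\ell)<0$. The polynomial $\Psi_0$ tends to $+\infty$ at infinity and is positive on the subspace $W=\ell(\bbE^7)$.

\emph{Step 3: positivity away from $W$.}
Let $W_1\subset\bbR^I$ consist of the vectors of the form
\[
X_{(j,\theta)}=(1-\theta)\,\xi(x_j)+\theta\,\eta(y_j),
\]
where $\xi$ and $\eta$ are affine functions on $\bbE^3$. Denote by $\xi^1$ and $\eta^1$ their slopes in the first coordinate. The vector $\ell(\alpha,\beta,\zeta)$ has this form with
\[
\xi(x)=\langle x,\alpha+\beta\rangle+\zeta,\qquad
\eta(y)=y^1(\alpha^1+\beta^1)+\langle y',\alpha'-\beta'\rangle+\beta^1+\zeta .
\]
The pairs $(\xi,\eta)$ obtained in this way are exactly those with $\xi^1=\eta^1$.

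Let $\Omega_1(X)$ be the sum of the following three terms: the squared distance from $(X_{(j,0)})_j$ to the subspace of all vectors $(\xi(x_j))_j$; the squared distance from $(X_{(j,1)})_j$ to the subspace of all vectors $(\eta(y_j))_j$; and
\[
\sum_j\bigl(X_{(j,\theta_j)}-(1-\theta_j)X_{(j,0)}-\theta_jX_{(j,1)}\bigr)^2 .
\]
Then $\Omega_1$ is a nonnegative quadratic form with zero set $W_1$. Next put
\[
\Omega_2(X)=\sum_{j=0}^4(-1)^j\binom4j\bigl(X_{(j,0)}+X_{(j,1)}\bigr)^2 .
\]
Let $X\in W_1$. By~\eqref{parabola}, for $0\le j\le4$ the number $X_{(j,0)}+X_{(j,1)}$ is a polynomial in $j$ of degree at most two, in which $j^2$ has coefficient $\eta^1-\xi^1$. The form $\Omega_2$ is the fourth difference of its square, so $\Omega_2(X)=24(\eta^1-\xi^1)^2$. Thus $\Omega_2\ge0$ on $W_1$, and its zero set in $W_1$ is $W$. In both forms, distinct variables are multiplied only along edges of $\Gamma$.

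The set $W_1\cap\{\Psi_0\le0\}$ is compact and misses $W$. Hence $\Psi_1=\Psi_0+C_2\Omega_2$ is positive on $W_1$ for large $C_2$. The set $\{\Psi_1\le0\}$ is then compact and misses $W_1$. Hence $\Psi=\Psi_1+C_1\Omega_1$ is positive on $\bbR^I$ for large $C_1$. This polynomial has the form~\eqref{admissible}. Both quadratic forms vanish on $W$, so $\Psi\circ\ell=\Psi_0\circ\ell$, which gives (iii).
\end{proof}

\section{Integrals over the intersection of two balls}
Write $\bbE^4=\bbE^3\times\bbR$ and $e=(0,0,0,1)$. For $1\le\delta\le2$ put
\[
K(\delta)=B_4(0,1)\cap B_4(\delta e,\sqrt2),\qquad
D(\delta)=\Bigl\{x\in B_4(0,1)\Bigm| x_4=\frac{\delta^2-1}{2\delta}\Bigr\}.
\]
Thus $D(\delta)$ is the set $D_{12}$ of these two balls. For $\eps>0$ and $x,z\in\bbE^4$ define
\begin{equation}\label{Xdef}
X_\eps(x,z)=\frac{1+|z|^2-|x-z|^2}{2\eps}=\frac{1-|x|^2}{2\eps}+\frac{\langle x,z\rangle}{\eps}.
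\end{equation}
The next lemma shows how $L$ arises from volumes.

\begin{lemma}\label{limit}
Let $p,q\in\bbE^4$ depend on a small $\eps>0$ and satisfy
\begin{equation}\label{tight}
|p|=|q|,\qquad|p-e|=|q-(1+\eps)e| .
\end{equation}
Assume that $p/\eps\to(a,c)$ and $q/\eps\to(b,c+1)$ as $\eps\to0$. Then for every polynomial $\psi$,
\[
\lim_{\eps\to0}\frac1\eps\Bigl(\int_{K(1)}\psi(X_\eps(x,p))\,dx-\int_{K(1+\eps)}\psi(X_\eps(x,q))\,dx\Bigr)=\frac{4\pi}{3}L(\psi\circ\ell_{a,b}).
\]
\end{lemma}
\begin{proof}
The vectors $(a,c)$ and $(b,c+1)$ have the same norm, and this norm is not zero. So $|p|$ and $|p-e|$ are positive for small $\eps$. By~\eqref{tight}, the numbers $|p|$, $|p-e|$ and $\delta$ satisfy the triangle inequalities for $\delta=1$ and for $\delta=1+\eps$. They therefore satisfy them strictly for $1<\delta<1+\eps$. Let
\[
z(\delta)=(v(\delta),0,0,u(\delta)),\qquad v(\delta)\ge0,
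\]
be the point at distance $|p|$ from $0$ and at distance $|p-e|$ from $\delta e$. It is continuous on $[1,1+\eps]$ and smooth inside this interval. By rotational symmetry about the axis, we may replace $p$ and $q$ in the integrals by $z(1)$ and $z(1+\eps)$.

Apply Lemma~\ref{weighted} to the balls $B_4(0,1)$, $B_4(\delta e,\sqrt2)$ and $B_4(z(\delta),r)$, with $\varphi$ the indicator of the full set. Their centers are not collinear for $1<\delta<1+\eps$, so the family is generic. Only $d_{12}=\delta$ changes. Hence the volume of the intersection of the three balls has derivative $-\Vol_3\{x\in D(\delta)\mid f_3(x)<f_1(x)\}$.

Put $h=(1+|p|^2-r^2)/(2\eps)$. The interior of the third ball is the set where $X_\eps(x,z(\delta))>h$, and the inequality $f_3<f_1$ means that $\langle x,z(\delta)\rangle/\eps>h$. So the identity
\begin{multline}\label{exact}
\int_{K(1)}\psi(X_\eps(x,p))\,dx-\int_{K(1+\eps)}\psi(X_\eps(x,q))\,dx\\
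=\int_1^{1+\eps}\int_{D(\delta)}\psi\Bigl(\frac{\langle x,z(\delta)\rangle}{\eps}\Bigr)dx\,d\delta
\end{multline}
holds when $\psi$ is the indicator of $(h,\infty)$ with $h<(1+|p|^2)/(2\eps)$. For the remaining $h$ both sides vanish. Both sides are integrals of $\psi$ against finite signed measures with compact support, so~\eqref{exact} holds for all polynomials.

Now let $\delta=1+\eps t$ with $0\le t\le1$. The quantity $2\delta u(\delta)-\delta^2=|p|^2-|p-e|^2$ does not depend on $\delta$. Hence $u(\delta)/\eps\to c+t$ uniformly in $t$. Since $2c=|a|^2-|b|^2-1$, we also have, uniformly in $t$,
\[
\frac{v(\delta)^2}{\eps^2}\to|a|^2+c^2-(c+t)^2=\rho_{a,b}(t)^2 .
\]
The ball $D(\delta)$ tends to $B_3(0,1)\times\{0\}$. Divide~\eqref{exact} by $\eps$, let $\eps\to0$, and apply Lemma~\ref{marginal}.
\end{proof}

From now on $I$ and $\Gamma$ are as in Lemma~\ref{framework}, and each edge has a fixed orientation.

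\begin{lemma}\label{functional}
There are a number $\delta\in(1,2]$, points $p_k,q_k\in B_4(0,1)$ for $k\in I$, and a positive polynomial on $\bbR^I$ of the form
\[
\Phi(\varrho)=\sum_{kl\in\Gamma}\phi_{kl}(\varrho_k,\varrho_l)
\]
with the following properties.

(i) $|p_k|=|q_k|$ and $|p_k-e|=|q_k-\delta e|$ for all $k$.

(ii) $|p_k-p_l|\le|q_k-q_l|$ for all $k,l$, with equality for $kl\in\Gamma$.

(iii) $\displaystyle\int_{K(1)}\Phi\bigl((|x-p_k|)_k\bigr)\,dx<\int_{K(\delta)}\Phi\bigl((|x-q_k|)_k\bigr)\,dx$.
\end{lemma}
\begin{proof}
Take $a_k,b_k,\Psi$ from Lemma~\ref{framework}. For small $\eps>0$ put $\delta=1+\eps$ and
\begin{gather*}
c_k=\frac{|a_k|^2-|b_k|^2-1}{2},\qquad\lambda_k=\frac{\delta^2-1}{2\bigl(1+\eps(c_k+1)\bigr)}>0,\\
p_k=\lambda_k\,(a_k,c_k),\qquad q_k=\lambda_k\,(b_k,c_k+1).
\end{gather*}
The choice of $c_k$ gives $|p_k|=|q_k|$. Then
\[
|q_k-\delta e|^2-|p_k-e|^2=\delta^2-1-2\lambda_k\bigl(\delta(c_k+1)-c_k\bigr)=0,
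\]
which proves (i). Property (ii) follows from
\[
|q_k-q_l|^2-|p_k-p_l|^2=2\langle p_k,p_l\rangle-2\langle q_k,q_l\rangle=\lambda_k\lambda_l\bigl(|b_k-b_l|^2-|a_k-a_l|^2\bigr).
\]

Since $\lambda_k/\eps\to1$, Lemma~\ref{limit} applies to each pair $p_k,q_k$. For $kl\in\Gamma$ it also applies to the midpoints $(p_k+p_l)/2$ and $(q_k+q_l)/2$. Indeed, they satisfy~\eqref{tight}, because the side lengths of a triangle determine the lengths of its medians. Moreover, $X_\eps(x,z)$ is affine in $z$, and $\ell_{a,b}$ is affine in $(a,b)$. By~\eqref{admissible} and the identity
\[
X_kX_l=2\Bigl(\frac{X_k+X_l}{2}\Bigr)^2-\frac{X_k^2+X_l^2}{2},
\]
the polynomial $\Psi$ is a sum of terms covered by Lemma~\ref{limit}. Therefore
\[
\frac1\eps\Bigl(\int_{K(1)}\Psi\bigl((X_\eps(x,p_k))_k\bigr)\,dx-\int_{K(\delta)}\Psi\bigl((X_\eps(x,q_k))_k\bigr)\,dx\Bigr)\to\frac{4\pi}{3}L(\Psi\circ\ell)<0 .
\]
Fix $\eps\le1$ so small that the left side is negative and all $|p_k|\le1$. Let $\Phi$ be obtained from $\Psi$ by the substitution $X_k=(1+|p_k|^2-\varrho_k^2)/(2\eps)$. It is positive. It has the required form because every vertex lies on an edge. Property (iii) follows from~\eqref{Xdef} and $|p_k|=|q_k|$.
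\end{proof}

\section{The configurations $\bfp$ and $\bfq$}
It remains to record the distances to the points $p_k$ and $q_k$ by finitely many balls.

\begin{proof}[Proof of Theorem~\ref{MainTh}]
We use the objects of Lemma~\ref{functional} and write points of $\bbE^d$ as $(x,y)\in\bbE^4\times\bbE^{d-4}$. If $d=4$, the variable $y$ takes the single value $0$.

\emph{Step 1: the first two balls.}
If $d=4$, balls $1$ and $2$ have radii $1$ and $\sqrt2$, and
\[
\bfp_1=\bfq_1=0,\qquad\bfp_2=e,\qquad\bfq_2=\delta e .
\]
If $d\ge5$, choose a unit vector $g\in\bbE^{d-4}$. Both balls then have radius $6$, and
\[
\bfp_1=\bfq_1=(0,\sqrt{35}\,g),\qquad\bfp_2=(e,-\sqrt{34}\,g),\qquad\bfq_2=(\delta e,-\sqrt{34}\,g).
\]
Let $K_\bfp$ and $K_\bfq$ be the intersections of these two balls in the two configurations. For $d\ge5$ the set $K_\bfq$ is given by
\[
|x|^2+|y|^2-2\sqrt{35}\langle y,g\rangle\le1,\qquad|x-\delta e|^2+|y|^2+2\sqrt{34}\langle y,g\rangle\le2,
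\]
and $K_\bfp$ is given by the same inequalities with $1$ in place of $\delta$. One of the two terms linear in $y$ is nonnegative. So in all cases $|x|\le4$ and $|y|\le2$ on $K_\bfp\cup K_\bfq$, and the slices at $y=0$ are $K(1)$ and $K(\delta)$.

By continuity, inequality (iii) of Lemma~\ref{functional} holds for the slices at all $y$ in a neighborhood of $0$. Choose a continuous function $\chi\ge0$ supported in this neighborhood, with $\chi(0)=1$. Then
\begin{equation}\label{sliced}
\int_{K_\bfp}\chi(y)\,\Phi\bigl((|x-p_k|)_k\bigr)<\int_{K_\bfq}\chi(y)\,\Phi\bigl((|x-q_k|)_k\bigr).
\end{equation}

Put $\Theta=[0,5]\times B_{d-4}(0,2)$ and $C=\sum_{kl\in\Gamma}\max_{[0,5]^2}|\phi_{kl}|$. Define a continuous function on $\Theta^I$ by
\[
F\bigl((\varrho_k,y_k)_k\bigr)=\sum_{kl\in\Gamma}\Bigl(\chi(y_k)\,\phi_{kl}(\varrho_k,\varrho_l)+C\,|\chi(y_k)-\chi(y_l)|\Bigr).
\]
If all $y_k$ equal $y$, then $F=\chi(y)\Phi(\varrho)$. In general, fix a vertex $k_0$. Since the graph is connected, every $|\chi(y_k)-\chi(y_{k_0})|$ is at most $\sum_{kl\in\Gamma}|\chi(y_k)-\chi(y_l)|$. Hence
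\begin{equation}\label{Fpositive}
F\ge\chi(y_{k_0})\,\Phi(\varrho)\ge0\quad\text{on all of }\Theta^I .
\end{equation}

\emph{Step 2: the other balls.}
A \emph{test} $\tau$ is an inequality $\varrho^2+|y-y_\tau|^2\le r_\tau^2$ for $(\varrho,y)\in\Theta$. If $d=4$, we allow any $r_\tau>0$. If $d\ge5$, we require $r_\tau=6$ and allow any $y_\tau\in\bbE^{d-4}$.

For any two distinct points of $\Theta$, some test holds strictly at one of them and fails at the other. For $d=4$ this is clear. For $d\ge5$, the vectors $y_\tau$ whose tests hold at $(\varrho,y)$ form the ball $B_{d-4}(y,\sqrt{36-\varrho^2})$. Distinct points give distinct balls of positive radius, and one of these has an interior point outside the other.

Let $\eta>0$. The pairs of points of $\Theta$ at distance at least $\eta$ form a compact set. So there is a finite set $\mathcal T$ of tests such that any two points that pass the same tests in $\mathcal T$ are at distance less than $\eta$. For each $A\subset\mathcal T$ choose a point $\vartheta(A)\in\Theta$ that passes exactly the tests in $A$. If there is no such point, choose $\vartheta(A)\in\Theta$ arbitrarily.

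For each $(k,\tau)\in I\times\mathcal T$ add a ball of radius $r_\tau$ with centers
\[
\bfp_{(k,\tau)}=(p_k,y_\tau),\qquad\bfq_{(k,\tau)}=(q_k,y_\tau).
\]
This completes the definition of $\bfp$, $\bfq$ and $\bfr$. For $d\ge5$ all radii equal $6$. By Lemma~\ref{functional}, $\bfq$ is an expansion of $\bfp$. All differences $\bfp_i-\bfq_i$ lie in $\bbE^4$, so the motion~\eqref{leap} takes place in $\bbE^{d+4}$.

Call a pair of balls \emph{fixed} if the distance between their centers is the same in $\bfp$ and in $\bfq$. By Lemma~\ref{functional}, a pair that is not fixed is either $\{1,2\}$, or has the form $\{(k,\tau),(l,\tau')\}$ with $k$ and $l$ distinct and not adjacent.

\emph{Step 3: the set function.}
For a set $S$ of balls put $S_k=\{\tau\mid(k,\tau)\in S\}$, and define
\[
\varphi^0(S)=
\begin{cases}
-F\bigl((\vartheta(S_k))_k\bigr)&\text{if }1,2\in S,\\
0&\text{otherwise.}
\end{cases}
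\]
If $S$ is the set of balls of $\bfp$ that cover a point $(x,y)\in K_\bfp$, then $\vartheta(S_k)$ is within $\eta$ of $(|x-p_k|,y)\in\Theta$. The same is true for $\bfq$. By uniform continuity of $F$, as $\eta\to0$ the numbers $-V_d^{\varphi^0}(\bfp,\bfr)$ and $-V_d^{\varphi^0}(\bfq,\bfr)$ tend to the left and right sides of~\eqref{sliced}. Fix $\eta$ so small that
\begin{equation}\label{reversed}
V_d^{\varphi^0}(\bfq,\bfr)<V_d^{\varphi^0}(\bfp,\bfr).
\end{equation}

By~\eqref{Fpositive} we have $\varphi^0_{12}(S)=F((\vartheta(S_k))_k)\ge0$. For every other pair $\{i,j\}$ that is not fixed we have $\varphi^0_{ij}=0$, because no summand of $F$ depends on two distinct nonadjacent vertices.

Let $\nu(S)$ be the number of fixed pairs contained in $S$, and put
\[
\varphi(S)=\varphi^0(S)-C_1\nu(S)+C_2|S| .
\]
Then $\varphi_{ij}=\varphi^0_{ij}+C_1$ for fixed pairs, and $\varphi_{ij}=\varphi^0_{ij}$ for the other pairs. So $\varphi$ is submodular for large $C_1$, and it is then nondecreasing for large $C_2$. The two added terms contribute to $V_d^\varphi$ only volumes of single balls and of intersections of fixed pairs. These are the same for $\bfp$ and $\bfq$, so~\eqref{reversed} holds for $\varphi$ as well.

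Finally, the nondecreasing submodular set functions form a rational polyhedral cone, which is generated by integer-valued functions. The linear functional $\varphi\mapsto V_d^\varphi(\bfq,\bfr)-V_d^\varphi(\bfp,\bfr)$ is negative at a point of this cone. It is therefore negative at one of the generators.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{MainCol}]
Take the example of Theorem~\ref{MainTh} and replace ball $i$ by a set $A_i$ of $\varphi(\{i\})$ copies of it. Since $\varphi$ is nondecreasing, submodular and integer-valued, a theorem of Helgason~\cite{Helgason} gives a matroid on the disjoint union of the sets $A_i$ in which $\bigcup_{i\in S}A_i$ has rank $\varphi(S)$ for every $S$. The integral of the rank is then $V_d^\varphi$. This proves the Euclidean case.

The strict inequality survives if we dilate $\bfq$ by a factor slightly larger than $1$. After that, every distance either strictly increases or is zero in both configurations. Now scale both configurations and all radii by a small factor $\lambda$, and transfer the centers to the sphere or to hyperbolic space by the exponential map. As $\lambda\to0$, the distances divided by $\lambda$ and the integrals divided by $\lambda^d$ tend to their Euclidean values. So for small $\lambda$ we again have an expansion that strictly decreases the integral.
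\end{proof}

\end{document}
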